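\documentclass[12pt,a4paper]{amsart}

\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Gevrey class response for Navier--Stokes]{Gevrey class response of the two-dimensional Navier--Stokes equations with degenerate random forcing}
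\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the invariant measure of the Navier--Stokes equations on the two-dimensional torus depends on the parameters when the force acts on finitely many Fourier modes, possibly only four. Under the ergodicity condition of Hairer and Mattingly, and at every positive viscosity, we prove that the stationary law of the rescaled vorticity is a $4$-Gevrey function of the viscosity, the mean force and the noise covariance. This holds in the dual of a space of Lipschitz observables. In particular, the $n$th derivatives of the mean energy and of the correlation and structure functions are bounded by $C^{n+1}(n!)^4$. For hypoelliptic Galerkin truncations, the dependence is real analytic. The proof rests on the continuation of diffusions to complex covariances.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
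Response theory describes how the long-time statistics of a dynamical system change with its parameters. For uniformly hyperbolic systems, response of all orders is well understood, see \cite{GL06,Ruelle98}, and for quadratic response of random maps we refer to \cite{GS20}. A basic model in infinite dimensions is the vorticity equation on the two-dimensional torus,
\begin{equation}\label{eq:SNS}
  \dd w = \big(\nu\Delta w + B(w,w) + f\big)\,\dd t + Q^{1/2}\,\dd W ,
\end{equation}
in which the mean force $f$ and the white noise with covariance $Q$ act on a few large scales only. Hairer and Mattingly \cite{HM06,HM08} showed that four well chosen modes suffice for \eqref{eq:SNS} to have a unique, exponentially mixing invariant measure at every viscosity $\nu>0$. It is then natural to ask how regular this measure is as a function of $(\nu,f,Q)$, and how accurately a response series can describe it.

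The published answers known to us stop at first order. Continuity in the parameters was shown in \cite{HM08}. The framework of Hairer and Majda \cite{HMaj10} yields one derivative for continuously differentiable observables, and $C^1$ dependence for finite-dimensional models such as Galerkin truncations. Carigi, Kuna and Br\"ocker \cite{CKB24} obtain one derivative with respect to $f$ for H\"older observables, provided that sufficiently many modes are forced.

These works rely on two tools. The first is to differentiate the Markov operator along the paths and to invoke its spectral gap. This uses up one derivative of the observable per order. Moreover, for degenerate noise, the constants come from lower bounds on the Malliavin matrix which are not explicit. The second tool is Girsanov's theorem. It applies to rough observables, but only to perturbations of the drift in the range of the noise, which excludes a change of $\nu$ or $Q$.

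We instead let the covariance become complex, as Nelson \cite{Nelson64} did with the mass in the Feynman integral. In finite dimensions, the price of an imaginary part of size $\delta$ turns out to be $\delta^2$ times the rate at which the drift contracts volume, no matter how degenerate the noise is. This rate is infinite for \eqref{eq:SNS}. However, the invariant measure is approximated exponentially well by finite-dimensional systems for which it grows only polynomially.

\subsection{Layout}
Section~\ref{sec:abstract} deals with general diffusions with additive noise and ends with a criterion for Gevrey regularity, Theorem~\ref{thm:criterion}. In Section~\ref{sec:NS}, we verify this criterion for \eqref{eq:SNS} with $\nu=1$. Section~\ref{sec:ext} passes to arbitrary viscosities and to observables on Sobolev spaces, which gives our main result, Theorem~\ref{thm:main}, and it treats Galerkin truncations. Section~\ref{sec:concl} lists what remains open.

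\subsection{Contributions}
We prove three results.
\begin{enumerate}
\item In the setting of \cite{HM08}, the stationary law of $w/\nu$ is a $4$-Gevrey function of $(\nu,f,Q)$. There is no smallness condition, the index does not depend on the forced modes, and the observables need only be Lipschitz continuous.
\item For every hypoelliptic Galerkin truncation of \eqref{eq:SNS}, the same dependence is real analytic.
\item Both statements follow from an abstract criterion that turns exponentially accurate approximation by finite-dimensional diffusions into factorial bounds on derivatives. It requires no quantitative form of hypoellipticity.
\end{enumerate}

\subsection{Notation}
We write $\N=\{0,1,\ldots\}$ and $\N^*=\N\setminus\{0\}$. The $n$th Fr\'echet derivative is $\D^n$. For $s\ge1$, a smooth mapping $F$ from an open subset of a Banach space to a Banach space is \emph{$s$-Gevrey} if every point has a neighbourhood on which $\|\D^nF\|\le C^{n+1}(n!)^s$ for some $C$ and all $n\in\N$. The case $s=1$ is real analyticity. The integral of $\varphi$ against a measure $\mu$ is $\mu(\varphi)$. The constant $C$ may change from line to line.

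Throughout, $E$ is a finite-dimensional Euclidean space, $W$ is a standard Wiener process in $E$, and $\Sym(E)$ is the space of symmetric operators on $E$. For $\theta=(f,Q)\in E\times\Sym(E)$, we put $|\theta|=\max\{\|f\|,\|Q\|\}$. The set of parameters and the driving path are
\[
  \Theta=\{(f,Q): Q \text{ is positive definite}\},\qquad
  \zeta_\theta(t)=tf+Q^{1/2}W(t).
\]

\section{Regularity with respect to force and covariance}
\label{sec:abstract}
We first continue expectations of finite-dimensional diffusions to complex parameters, with a bound that is explicit in the dimension. We then deduce the regularity of limits of such expectations.

\subsection{Finite-dimensional models}
A \emph{model} consists of a Euclidean space $X\supset E$ of finite dimension $d$, a time $T>0$, radii $0<r\le\rho$, a continuous function $\psi\colon X\to\R$ that vanishes for $\|x\|\ge\rho$, and a vector field $b\in C_c^\infty(X;X)$ with $\Div b\ge-L$, where $L\ge0$. Let $u_{\theta,x}$ solve
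\begin{equation}\label{eq:model}
  u(t)=x+\int_0^t b\big(u(t')\big)\,\dd t'+\zeta_\theta(t).
\end{equation}
The \emph{mean} and the \emph{cost} of the model are
\[
  F(\theta)=\frac1{|B_r|}\int_{B_r}\Ex\,\psi\big(u_{\theta,x}(T)\big)\,\dd x
  \quad\text{and}\quad
  \Gamma=(L+1)T+d\log\frac\rho r ,
\]
where $B_r\subset X$ is the centred ball of radius $r$ and $|B_r|$ is its volume.

\subsection{Complex covariances}
For $0<\lambda\le1$ and $0<\delta\le\lambda/2$, let $\Theta(\lambda,\delta)$ be the set of all $\theta=(f,Q)$ in the complexification of $E\times\Sym(E)$ with
\[
  \Re Q>\lambda I\quad\text{and}\quad|\Im\theta|<\delta .
\]
This set is open and convex. Let $\nabla$ be the gradient along $E$, and let $G^\theta_t$ be the semigroup of Fourier multipliers on $X$ generated by $f\cdot\nabla+\frac12\nabla\cdot Q\nabla$. For $t>0$, it is the convolution along $E$ with a complex Gaussian, which depends holomorphically on $\theta$ as an element of $L^1(E)$. The next lemma is the classical $L^p$-dissipativity computation for complex coefficients, cf.\ \cite{CM05}.

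\begin{lemma}\label{lem:Lp}
Let $p=\lambda^2/\delta^2$ and $\theta\in\Theta(\lambda,\delta)$. Then $G_t^\theta$ has norm at most $e^{t/p}$ on $L^p(X)$.
\end{lemma}
\begin{proof}
Write $f=f_1+if_2$ and $Q=Q_1+iQ_2$, and note that $p\ge4$. By density, it suffices to consider $g=G_t^\theta g_0$ for a Schwartz function $g_0$. Where $g\neq0$, define real vectors $\alpha$ and $\beta$ by $\nabla g=(\alpha+i\beta)g/|g|$. Then $\alpha=\nabla|g|$ and
\[
  \nabla\big(|g|^{p-2}\bar g\big)=|g|^{p-3}\bar g\,\big((p-1)\alpha-i\beta\big).
\]
We integrate by parts and use $\int|g|^{p-1}f_1\cdot\alpha=0$ to get
\begin{multline*}
  \frac1p\frac{\dd}{\dd t}\|g\|_{L^p}^p
  =-\int|g|^{p-1}f_2\cdot\beta\\
  -\frac12\int|g|^{p-2}\big((p-1)\,\alpha\cdot Q_1\alpha+\beta\cdot Q_1\beta-(p-2)\,\alpha\cdot Q_2\beta\big).
\end{multline*}
Since $\|Q_2\|\le\lambda/\sqrt p$ and $(p-2)^2\le p(p-1)$, we have
\[
  (p-2)|\alpha\cdot Q_2\beta|\le\frac\lambda2\big((p-1)\|\alpha\|^2+\|\beta\|^2\big).
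\]
Consequently,
\[
  \frac1p\frac{\dd}{\dd t}\|g\|_{L^p}^p
  \le\int|g|^{p-2}\Big(\delta|g|\,\|\beta\|-\frac\lambda4\|\beta\|^2\Big)
  \le\frac{\delta^2}\lambda\|g\|_{L^p}^p .
\]
The claim follows from $\delta^2/\lambda=\lambda/p\le1/p$.
\end{proof}

We add the drift by means of a product formula, as in \cite{Nelson64}.

\begin{lemma}\label{lem:ext}
The mean of a model extends holomorphically from the real points of $\Theta(\lambda,\delta)$ to all of $\Theta(\lambda,\delta)$, where it satisfies
\[
  |F(\theta)|\le\|\psi\|_\infty\exp\big(\delta^2\lambda^{-2}\Gamma\big).
\]
\end{lemma}
\begin{proof}
Let $\Phi_t$ be the flow of $b$ and set $U_tg=g\circ\Phi_t$. By Liouville's formula, $\det\D\Phi_t\ge e^{-Lt}$, so $U_t$ has norm at most $e^{Lt/p}$ on $L^p(X)$. For $m\in\N^*$ and $\tau=T/m$, the function
\[
  F^{[m]}(\theta)=\frac1{|B_r|}\int_{B_r}\big(G^\theta_\tau U_\tau\big)^m\psi\,\dd x
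\]
is holomorphic on $\Theta(\lambda,\delta)$. With $p=\lambda^2/\delta^2$, H\"older's inequality and Lemma~\ref{lem:Lp} give
\[
  |F^{[m]}(\theta)|\le|B_r|^{-1/p}e^{(L+1)T/p}|B_\rho|^{1/p}\|\psi\|_\infty=\|\psi\|_\infty e^{\Gamma/p}.
\]
For real $\theta$, we have $(G^\theta_\tau U_\tau)^m\psi(x)=\Ex\,\psi(x_m)$, where
\[
  x_0=x,\qquad x_{j+1}=\Phi_\tau\big(x_j+\zeta_\theta((j+1)\tau)-\zeta_\theta(j\tau)\big).
\]
As $b$ is bounded and Lipschitz and $\zeta_\theta$ is continuous, this scheme has local error $o(\tau)$ for \eqref{eq:model}, uniformly in $j$. Thus $x_m\to u_{\theta,x}(T)$ along every path, and $F^{[m]}(\theta)\to F(\theta)$ by dominated convergence. The real points form a set of uniqueness for holomorphic functions on $\Theta(\lambda,\delta)$, so Vitali's theorem completes the proof.
\end{proof}

\subsection{Regularity estimates}
We now consider a function that is approximated exponentially fast by models of polynomial cost.

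\begin{assumption}\label{ass:approx}
The set $K\subset\Theta$ is compact and $F\colon K\to\R$ is a function. There are constants $C_0,\gamma>0$ and $s\ge1$ and, for every $T\in\N^*$, a model with observable $\psi_T$, mean $F_T$ and cost $\Gamma_T$ such that
\[
  \sup_K|F-F_T|\le C_0e^{-\gamma T},\qquad
  \|\psi_T\|_\infty\le C_0e^{\gamma T/2},\qquad
  \Gamma_T\le C_0T^{2s-1}.
\]
\end{assumption}

\begin{theorem}\label{thm:criterion}
Under Assumption~\ref{ass:approx}, $F$ is smooth in the interior of $K$. For every compact subset $K_0$ of this interior, we have
\[
  \sup_{K_0}\|\D^nF\|\le C^{n+1}(n!)^s\quad\text{for all }n\in\N,
\]
where $C$ depends only on $C_0$, $\gamma$, $s$, $K$ and $K_0$.
\end{theorem}
\begin{proof}
Choose $\lambda\in(0,1]$ with $Q>\lambda I$ on $K$. Choose $c\in(0,\lambda/2]$ smaller than the distance from $K_0$ to the complement of $K$ and such that $c^2\lambda^{-2}C_0\le\gamma/2$. Put $\delta_T=cT^{1-s}$. By Lemma~\ref{lem:ext}, $F_T$ is holomorphic and bounded by $C_0e^{\gamma T}$ on $\Theta(\lambda,\delta_T)$.

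Set $F_0=0$. For $T\in\N^*$, $\theta\in K_0$ and a real direction $h$ with $|h|\le1$, the function
\[
  g(z)=(F_T-F_{T-1})(\theta+z\delta_Th)
\]
is holomorphic in the unit disc. It is bounded by $Ce^{\gamma T}$ in the disc and by $Ce^{-\gamma T}$ on $(-1,1)$. There is an absolute constant $c_*\in(0,1)$ such that, in either half disc, the diameter has harmonic measure at least $3/4$ at all points with $|z|\le c_*$. The two-constant theorem \cite[Section~4.3]{Ransford95} therefore gives $|g(z)|\le Ce^{-\gamma T/2}$ for $|z|\le c_*$.

Cauchy's estimate and polarisation, which costs a factor $n^n/n!\le e^n$, now yield
\begin{equation}\label{eq:telescope}
  \sup_{K_0}\|\D^n(F_T-F_{T-1})\|\le C\,n!\Big(\frac e{c_*c}\Big)^nT^{(s-1)n}e^{-\gamma T/2}.
\end{equation}
With $\varepsilon=\gamma/(4s)$, the inequality $T^n\le n!\,\varepsilon^{-n}e^{\varepsilon T}$ implies
\[
  T^{(s-1)n}\le(n!)^{s-1}\varepsilon^{-(s-1)n}e^{\gamma T/4}.
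\]
Hence the sum of \eqref{eq:telescope} over $T$ is at most $C^{n+1}(n!)^s$. As $K_0$ is arbitrary, the series $F=\sum_{T\ge1}(F_T-F_{T-1})$ may be differentiated term by term in the interior of $K$.
\end{proof}

\section{Navier--Stokes equations with finitely many forced modes}
\label{sec:NS}
To verify Assumption~\ref{ass:approx} for stationary averages, we replace the invariant measure by the law at time $T$, and then the equation by a Galerkin truncation.

\subsection{Problem formulation}
Let $H$ be the space of real, square integrable functions of mean zero on $\R^2/(2\pi\Z)^2$, with the norm $\|w\|^2=\sum_k|\hat w_k|^2$. We set $\Lambda=(-\Delta)^{1/2}$ and denote by $H^\sigma$ the Sobolev space with the norm $\|w\|_\sigma=\|\Lambda^\sigma w\|$. For $N\in\N^*$, the modes $0<|k|\le N$ span a subspace $H_N$ of dimension at most $8N^2$, with orthogonal projection $\pi_N$.

The nonlinearity is $B(v,w)=-(\nabla^\perp\Delta^{-1}v)\cdot\nabla w$, where $\nabla$ is now the spatial gradient. In Fourier variables,
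\begin{equation}\label{eq:Bhat}
  \widehat{B(v,w)}_k=-\sum_{j+l=k}\frac{j^\perp\cdot l}{|j|^2}\,\hat v_j\hat w_l .
\end{equation}
We put $\tilde B(v,w)=B(v,w)+B(w,v)$. Besides $\langle B(v,w),w\rangle=0$, we use the standard bounds
\begin{align}
  \|B(v,w)\|_{-1}+\|B(w,v)\|_{-1}&\le C\|v\|\,\|w\|_1,\label{eq:B1}\\
  |\langle B(v,w),v\rangle|&\le\tfrac12\|v\|_1^2+C\|w\|_1^{4/3}\|v\|^2 .\label{eq:B2}
\end{align}
They follow from $H^{1/2}\subset L^4$, from $\sum_j|\hat v_j|/|j|\le C\|v\|_{1/2}$ and from interpolation.

\begin{assumption}\label{ass:HM}
The set $\Zcal=-\Zcal\subset\Z^2\setminus\{0\}$ is finite, generates the group $\Z^2$ and contains two vectors of different length. The space $E$ consists of all $w\in H$ with $\hat w_k=0$ for $k\notin\Zcal$.
\end{assumption}

This assumption is in force from now on, and $(f,Q)\in\Theta$ in \eqref{eq:SNS}. This is the setting of \cite[Assumption~1]{HM08}, except that we do not require $Q$ to be diagonal. An example is $\Zcal=\{\pm(1,0),\pm(1,1)\}$. Define $\Zcal_0=\Zcal$ and
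\begin{equation}\label{eq:Zn}
  \Zcal_{n+1}=\Zcal_n\cup\{j+l:j\in\Zcal,\ l\in\Zcal_n,\ j^\perp\cdot l\ne0,\ |j|\ne|l|\}.
\end{equation}
Assumption~\ref{ass:HM} implies that $\bigcup_n\Zcal_n=\Z^2\setminus\{0\}$, see \cite[Proposition~2.1]{HMP04} and \cite{HM06}.

For $\sigma,q\ge0$, our space of observables $\Ocal_{\sigma,q}$ consists of the functions $\varphi\colon H^\sigma\to\R$ with finite norm
\[
  \|\varphi\|_{\sigma,q}=|\varphi(0)|+\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{(1+\|x\|_\sigma+\|y\|_\sigma)^q\,\|x-y\|_\sigma}.
\]

In the remainder of this section, $\nu=1$ and $K\subset\Theta$ is an arbitrary compact set. All constants are uniform in $\theta\in K$. We denote by $P=P_\theta$ the Markov operator of \eqref{eq:SNS} at time one and by $\mu_\theta$ an invariant probability measure. Its existence is classical \cite[Chapter~2]{KS12}, and its uniqueness is contained in the proof of Proposition~\ref{prop:mix}.

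\subsection{The data-to-solution mapping}
\label{sec:S}
Given $x\in H$ and a continuous path $\zeta\colon[0,1]\to E$ with $\zeta(0)=0$, we write $w=v+\zeta$, where $v$ solves
\begin{equation}\label{eq:residual}
  \partial_tv-\Delta(v+\zeta)-B(v+\zeta,v+\zeta)=0,\qquad v(0)-x=0,
\end{equation}
and we set $S(x,\zeta)=w(1)$. Then $P\varphi(x)=\Ex\,\varphi(S(x,\zeta_\theta))$.

We recall some classical facts, see e.g.\ \cite[Chapter~2]{KS12}. Problem \eqref{eq:residual} has a unique solution in $\mathcal X=L^2(0,1;H^1)\cap H^1(0,1;H^{-1})$, which is bounded in $\mathcal X$ for bounded data. By parabolic smoothing, $v\in C^1((0,1];H^2)$, and $S$ maps bounded sets to relatively compact subsets of $H$.

By \eqref{eq:B1}, the left-hand sides in \eqref{eq:residual} form a continuous quadratic polynomial of $(x,\zeta,v)$ with values in $L^2(0,1;H^{-1})\times H$. By \eqref{eq:B2} and linear parabolic theory, its derivative with respect to $v$ is an isomorphism, whose inverse is bounded on bounded sets. The derivatives of an implicit mapping are bounded in terms of this inverse and the derivatives of the residual, see \cite[Section~2]{HSS24}. Hence $S$ is smooth and each of its derivatives is bounded on bounded sets. Moreover, $J=\D_xS$ is a compact operator, being the derivative of a compact mapping. When no arguments are shown, $S$ and $J$ are evaluated at $(x,\zeta_\theta)$.

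\begin{lemma}\label{lem:moment}
Let $\eta=(16\max_K\|Q\|)^{-1}$, $V(x)=e^{\eta\|x\|^2}$ and $\kappa=e^{-1/2}$. Then
\begin{equation}\label{eq:moment}
  \Ex\big[V(S)^2(1+\|J\|)^2\big]\le CV(x)^{2\kappa}\quad\text{for all }x\in H.
\end{equation}
\end{lemma}
\begin{proof}
Let $Y=\int_0^1\|w\|_1^2\,\dd t$. It\^o's formula for $e^{(t-1)/2}\|w(t)\|^2$, together with $2\langle f,w\rangle\le\frac12\|w\|_1^2+2\|f\|^2$, gives
\[
  \|w(1)\|^2+\tfrac12Y\le\kappa\|x\|^2+C+M_1
\]
for a continuous local martingale $M$ with $M_0=0$ and $\langle M\rangle_1\le4\|Q\|Y$. Since $2\eta^2\langle M\rangle_1\le\eta Y/2$ and $\Ex\exp(2\eta M_1-2\eta^2\langle M\rangle_1)\le1$, we obtain
\[
  \Ex\big[V(S)^2e^{\eta Y/2}\big]\le CV(x)^{2\kappa}.
\]
Finally, \eqref{eq:B2} and Gronwall's lemma show that
\[
  \|J\|^2\le\exp\Big(C\int_0^1\|w\|_1^{4/3}\,\dd t\Big)\le Ce^{\eta Y/2}.\qedhere
\]
\end{proof}

Let $\mathcal H$ be the Cameron--Martin space of $W$ on $[0,1]$. The following lemma and its proof go back to Mattingly and Pardoux \cite{MP06}.

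\begin{lemma}\label{lem:dense}
For all $\theta\in\Theta$ and $x\in H$, the space $\D_\zeta S(x,\zeta_\theta)\mathcal H$ is almost surely dense in $H$.
\end{lemma}
\begin{proof}
Almost surely, $\zeta=\zeta_\theta$ has quadratic covariation $tQ$ along the dyadic partitions. We fix such a path. Let $\xi_1$ be orthogonal to the space in question, and let $\xi\in\mathcal X$ solve the adjoint of the linearised equation, that is,
\[
  -\partial_t\langle\xi,g\rangle=\langle\xi,\Delta g+\tilde B(w,g)\rangle\quad\text{for all }g\in H^1,\qquad\xi(1)=\xi_1 .
\]
Then $0=\langle\D_\zeta S\,h,\xi_1\rangle=\int_0^1\langle\dot h,\xi\rangle\,\dd t$ for all $h\in\mathcal H$, so $\xi(t)\perp E$ for all $t$.

Suppose that $g$ is a trigonometric polynomial with $\langle\xi(t),g\rangle=0$ for all $t$. Differentiation gives $\alpha_0+\langle\alpha,\zeta\rangle=0$, where
\[
  \alpha_0=\langle\xi,\Delta g+\tilde B(v,g)\rangle
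\]
and $\alpha(t)\in E$ is defined by $\langle\alpha,g'\rangle=\langle\xi,\tilde B(g',g)\rangle$ for $g'\in E$. Both $\alpha_0$ and $\alpha$ are locally absolutely continuous on $(0,1]$. The quadratic variation of $\alpha_0+\langle\alpha,\zeta\rangle$ over a compact dyadic subinterval thus equals $\int\langle Q\alpha,\alpha\rangle\,\dd t$, which forces $\alpha=0$. Hence $\xi(t)\perp\tilde B(g',g)$ for all $g'\in E$ and all $t$.

By \eqref{eq:Bhat}, the complex Fourier modes $e_k$ satisfy
\[
  \tilde B(e_j,e_l)=(j^\perp\cdot l)\big(|l|^{-2}-|j|^{-2}\big)e_{j+l}.
\]
By induction, the Fourier coefficients of $\xi(t)$ vanish on every $\Zcal_n$. Therefore $\xi_1=0$.
\end{proof}

\subsection{Uniform mixing}
\label{sec:mix}
Exponential mixing for each fixed parameter is due to Hairer and Mattingly \cite{HM08}. We need constants that are uniform on $K$, so we include a proof. It follows \cite{HMaj10,HM06,HM08}, but uses only the qualitative Lemma~\ref{lem:dense}, in the spirit of \cite{KNS20}.

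We write $|\varphi|_V=\sup|\varphi|/V$ and $|\D\varphi|_V=\sup\|\D\varphi\|/V$, and we consider $\varphi\in C^1(H)$ with $\|\varphi\|_*=|\varphi|_V+|\D\varphi|_V<\infty$. By \eqref{eq:moment}, $P\varphi$ is continuously differentiable with $\D P\varphi(x)=\Ex[\D\varphi(S)J]$, and there is $c_V>0$ such that
\begin{equation}\label{eq:crude}
  \|\D P\varphi(x)\|\le CV(x)^\kappa|\D\varphi|_V,\qquad PV\le\tfrac12V+c_V .
\end{equation}
In particular, $|P^n\varphi|_V\le C|\varphi|_V$ for all $n$, and $\mu_\theta(V)\le2c_V$.

\begin{lemma}\label{lem:gradient}
For all $n\in\N$, we have
\[
  |\D P^n\varphi|_V\le C\big(2^{-n/2}|\D\varphi|_V+|\varphi|_V\big).
\]
\end{lemma}
\begin{proof}
We first show that, for every compact $X\subset H$ and every $\varepsilon>0$,
\begin{equation}\label{eq:local}
  \sup_{x\in X}\|\D P\varphi(x)\|\le\varepsilon|\D\varphi|_V+C_{X,\varepsilon}|\varphi|_V .
\end{equation}
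Let $(h_j)$ be an orthonormal basis of $\mathcal H$ and let $\omega_j=\int_0^1\langle\dot h_j,\dd W\rangle$. The variables $\omega_1,\ldots,\omega_m$ are independent standard Gaussians, and they are independent of $W-\sum_{j\le m}\omega_jh_j$. Let $A_m\colon\R^m\to H$ be the derivative of $S$ with respect to them. Its columns are $\D_\zeta S\,Q^{1/2}h_j$.

The operators $R_m=(I+mA_mA_m^*)^{-1}$ decrease with $m$ and satisfy $0\le R_m\le I$ and $A_m^*R_mA_m\le I/m$. Hence $R_m^{1/2}y\to0$ whenever $y$ lies in the range of some $A_l$. By Lemma~\ref{lem:dense}, almost surely $R_m^{1/2}\to0$ strongly. As $J$ is compact, $\|R_m^{1/2}J\|$ decreases to zero almost surely. The functions
\[
  (\theta,x)\mapsto\Ex\big[V(S)\|R_m^{1/2}J\|\big]
\]
are continuous, because the integrands are continuous and, by \eqref{eq:moment}, uniformly integrable. They decrease to zero. By Dini's theorem, we can fix $m$ such that this function is at most $\varepsilon/2$ on $K\times X$.

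Next, let $\chi=\min\{1,(\ell-\|W\|_\infty)_+\}$, with $\ell$ so large that
\[
  \Ex\big[(1-\chi)V(S)\|J\|\big]\le\varepsilon/2\quad\text{on }K\times X.
\]
For a unit vector $y\in H$, we set $a=\chi mA_m^*R_mJy\in\R^m$, so that
\[
  Jy=A_ma+\chi R_mJy+(1-\chi)Jy .
\]
The last two terms contribute at most $\varepsilon|\D\varphi|_V$ to $|\Ex[\D\varphi(S)Jy]|$. The vector $a$ vanishes for $\|W\|_\infty\ge\ell$. It is bounded and Lipschitz in $(\omega_1,\ldots,\omega_m)$, uniformly in all other variables, since $\D S$ and $\D^2S$ are bounded on bounded sets. Gaussian integration by parts gives
\[
  \big|\Ex[\D\varphi(S)A_ma]\big|
  =\Big|\Ex\Big[\varphi(S)\sum_{j=1}^m(\omega_ja_j-\partial_{\omega_j}a_j)\Big]\Big|
  \le C_{X,\varepsilon}|\varphi|_V ,
\]
which proves \eqref{eq:local}.

By \eqref{eq:crude}, we have $\|\D P^2\varphi(x)\|\le CV(x)^\kappa|\D\varphi|_V$. This is at most $\frac12V(x)|\D\varphi|_V$ outside a fixed ball. For $x$ in that ball, we split
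\[
  \D P^2\varphi(x)=\Ex[\D P\varphi(S)J]
\]
according to whether $\|W\|_\infty>\ell'$ or not. By \eqref{eq:moment} and \eqref{eq:crude}, the first part has norm at most $\frac14|\D\varphi|_V$ if $\ell'$ is large. In the second part, $S$ lies in a fixed compact set, and we apply \eqref{eq:local} with a small $\varepsilon$. Altogether,
\[
  |\D P^2\varphi|_V\le\tfrac12|\D\varphi|_V+C|\varphi|_V .
\]
The lemma follows by iteration and \eqref{eq:crude}.
\end{proof}

\begin{proposition}\label{prop:mix}
There is $\gamma\in(0,1/2]$ and, for each $q\ge0$, a constant $C$ such that
\[
  |P_\theta^n\varphi(x)-\mu_\theta(\varphi)|\le Ce^{-\gamma n}\|\varphi\|_{0,q}
\]
for all $\theta\in K$, $n\in\N$, $\|x\|\le1$ and $\varphi\in\Ocal_{0,q}$.
\end{proposition}
\begin{proof}
Choose $r_0\ge1$ such that $V(x)\le16c_V$ implies $\|x\|\le r_0$, and let $\varepsilon\in(0,1)$. We have $\|S(x,0)\|\le e^{-1}\|x\|$, and $S$ is Lipschitz on bounded sets. Thus there is $\varepsilon'>0$ with
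\[
  \|S(x,\zeta)\|\le\tfrac12\|x\|+\tfrac14\varepsilon\quad\text{if }\|x\|\le r_0\text{ and }\|\zeta\|_\infty<\varepsilon'.
\]
The probability of $\|\zeta_\theta\|_\infty<\varepsilon'$ is positive and lower semicontinuous in $\theta$, hence bounded below on $K$. So there are $\ell\in\N^*$ and $p>0$ such that $\Prob(\|w(\ell)\|\le\varepsilon)\ge p$ whenever $\|w(0)\|\le r_0$.

Let $(X_j)$ and $(Y_j)$ be independent Markov chains with transition operator $P^\ell$ and deterministic initial values. Let $\tau$ be the first $j\ge1$ with $\|X_j\|,\|Y_j\|\le\varepsilon$, and put $U_j=V(X_j)+V(Y_j)$ and $\beta=p^2/(8c_V)$. Since $\Ex U_1\le\frac12U_0+4c_V$, we have
\[
  \Ex\big[(1+\beta U_1)1_{\tau>1}\big]\le
  \begin{cases}
    1-\frac12p^2+\frac12\beta U_0&\text{if }U_0\le16c_V,\\
    1+\frac34\beta U_0&\text{if }U_0>16c_V.
  \end{cases}
\]
Both bounds are at most $\vartheta(1+\beta U_0)$ for some $\vartheta=\vartheta(\varepsilon)<1$. By the Markov property, $\Ex[(1+\beta U_j)1_{\tau>j}]\le\vartheta^j(1+\beta U_0)$.

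Let $\|\varphi\|_*\le1$, $X_0=x$ and $Y_0=0$. On $\{\tau\le j\}$, we use the strong Markov property and Lemma~\ref{lem:gradient}. This gives
\[
  |P^{j\ell}\varphi(x)-P^{j\ell}\varphi(0)|\le C\varepsilon+\Ex[U_j1_{\tau>j}]\le C\varepsilon+C_\varepsilon\vartheta^jV(x).
\]
We apply Lemma~\ref{lem:gradient} once more, now to $P^{j\ell}\varphi-P^{j\ell}\varphi(0)$, and find
\[
  \|P^{2j\ell}\varphi-P^{j\ell}\varphi(0)\|_*\le C\big(2^{-j\ell/2}+\varepsilon+C_\varepsilon\vartheta^j\big).
\]
Choosing first $\varepsilon$ and then $j$, we make this at most $1/2$. So a fixed power of $P$ halves the seminorm $\inf_{c\in\R}\|\varphi-c\|_*$. Together with $\mu_\theta(V)\le2c_V$, this yields $|P^n\varphi-\mu_\theta(\varphi)|_V\le Ce^{-\gamma n}\|\varphi\|_*$.

Finally, let $\varphi\in\Ocal_{0,q}$. We mollify its restriction to $H_N$ at scale $1/N$ and compose with $\pi_N$. The resulting functions $\varphi_N$ satisfy $\|\varphi_N\|_*\le C\|\varphi\|_{0,q}$ and converge to $\varphi$ pointwise. Dominated convergence concludes the proof.
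\end{proof}

\subsection{Galerkin approximation}
For $N$ with $E\subset H_N$, let $u$ solve
\begin{equation}\label{eq:Galerkin}
  \dd u=\big(\Delta u+\pi_NB(u,u)+f\big)\,\dd t+Q^{1/2}\,\dd W,\qquad u(0)=x\in H_N .
\end{equation}
We estimate $u$ in the analytic norms of Foias and Temam \cite{FT89}. The factor $a$ in the next lemma comes from a cancellation of the kind used in \cite{LO97}.

\begin{lemma}\label{lem:commutator}
There is an absolute constant $c_0\ge1$ such that, for all $a\ge0$, $N\in\N^*$, $u\in H_N$ and $y=e^{a\Lambda}u$,
\[
  |\langle e^{a\Lambda}B(u,u),y\rangle|\le c_0a\|y\|\,\|y\|_1^2,\qquad
  \|e^{a\Lambda}B(u,u)\|_{-1}\le c_0\|y\|\,\|y\|_1 .
\]
\end{lemma}
\begin{proof}
If $j+k+l=0$, then $j^\perp\cdot k=-j^\perp\cdot l$. Exchanging $k$ and $l$, we get from \eqref{eq:Bhat}
\[
  \langle e^{a\Lambda}B(u,u),y\rangle
  =-\frac12\sum_{j+k+l=0}\frac{j^\perp\cdot l}{|j|^2}\big(e^{2a|k|}-e^{2a|l|}\big)\hat u_j\hat u_k\hat u_l .
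\]
Moreover,
\[
  \big|e^{2a|k|}-e^{2a|l|}\big|\le2e^{a(|k|+|l|)}\sinh(a|j|)\le2a|j|e^{a(|j|+|k|+|l|)}.
\]
Let $Y$ be the function with Fourier coefficients $|\hat y_k|$. The scalar product is then bounded by
\[
  a\sum_{j+k+l=0}|l|\,|\hat y_j|\,|\hat y_k|\,|\hat y_l|\le Ca\|Y\|_{L^4}^2\|Y\|_1 ,
\]
and Ladyzhenskaya's inequality $\|Y\|_{L^4}^2\le C\|Y\|\,\|Y\|_1$ gives the first claim. For the second, we use $|j^\perp\cdot l|\le|j|\,|j+l|$ in \eqref{eq:Bhat}. Young's convolution inequality bounds the norm by $\|y\|\sum_j|\hat y_j|/|j|\le C\|y\|\,\|y\|_1$.
\end{proof}

Let $c_1=\max_K\big(2\|e^\Lambda f\|^2+\tr(e^\Lambda Qe^\Lambda)\big)$. For $T\in\N^*$, we set
\begin{equation}\label{eq:scales}
  R=\sqrt{(2+5c_1)T},\qquad a=\frac1{4c_0R},\qquad r=e^{-aN}.
\end{equation}

\begin{lemma}\label{lem:good}
Let $\theta\in K$, $x\in H_N$ with $\|x\|\le r$, and $y=e^{a\Lambda}u$. There is an event $\Omega_T$ of probability at least $1-e^{-T}$ on which
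\begin{equation}\label{eq:good}
  \|y(t)\|^2+\frac12\int_0^t\|y\|_1^2\,\dd t'<R^2\quad\text{for all }t\le T .
\end{equation}
On this event, the solution $w$ of \eqref{eq:SNS} with $w(0)=x$ satisfies
\begin{equation}\label{eq:error}
  \|w(T)-u(T)\|\le e^{CT-aN},
\end{equation}
where $C$ does not depend on $N$ or $T$.
\end{lemma}
\begin{proof}
We have $\|y(0)\|\le1<R$ and $a\le1$. Let $\tau$ be the first time at which $\|y\|=R$. Up to this time, $2c_0a\|y\|\le1/2$. It\^o's formula and Lemma~\ref{lem:commutator} thus give
\[
  \|y(t)\|^2+\int_0^t\|y\|_1^2\,\dd t'\le1+c_1t+M_t\quad\text{for }t\le\tau,
\]
where $M$ is a continuous local martingale with $\langle M\rangle_t\le4c_1\int_0^t\|y\|_1^2\,\dd t'$. By the exponential martingale inequality, the event
\[
  \Omega_T=\Big\{M_t\le\frac{\langle M\rangle_t}{8c_1}+4c_1T\text{ for all }t\ge0\Big\}
\]
has probability at least $1-e^{-T}$. On it, the left-hand side of \eqref{eq:good} is at most $1+5c_1T<R^2$ for $t\le\min\{\tau,T\}$. Hence $\tau>T$, and \eqref{eq:good} holds.

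The difference $z=w-u$ vanishes at time zero and solves
\[
  \partial_tz=\Delta z+B(w,z)+B(z,u)+(I-\pi_N)B(u,u).
\]
We test with $z$ and use \eqref{eq:B1} and Lemma~\ref{lem:commutator} to obtain
\[
  \frac{\dd}{\dd t}\|z\|^2\le C\|y\|_1^2\|z\|^2+Ce^{-2aN}\|y\|^2\|y\|_1^2 .
\]
Gronwall's lemma and \eqref{eq:good} give $\|z(T)\|^2\le CR^4e^{CR^2-2aN}$, which implies \eqref{eq:error}.
\end{proof}

\subsection{Regularity of the invariant measure}
\label{sec:reg}
Since $a$ is a constant multiple of $T^{-1/2}$, we can fix $c_2$ so large that
\[
  N=N_T=\lceil c_2T^{3/2}\rceil
\]
satisfies $E\subset H_N$ and makes the right-hand side of \eqref{eq:error} at most $e^{-T}$ for all $T\in\N^*$. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth and non-increasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. To an observable $\varphi$, we associate the model on $X=H_N$ with time $T$, radii $r$ and $\rho=2R$, and
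\begin{equation}\label{eq:NSmodel}
  b(x)=\chi\Big(\frac{\|x\|}R\Big)\big(\Delta x+\pi_NB(x,x)\big),\qquad
  \psi_T(x)=\chi\Big(\frac{\|x\|}R\Big)\varphi(x).
\end{equation}
We denote its mean by $F_T$ and its cost by $\Gamma_T$.

\begin{proposition}\label{prop:approx}
We may take $L=8N^4$, and then $\Gamma_T\le CT^7$. Moreover, for each $q\ge0$ there is a constant $C$ such that
\[
  \sup_{\theta\in K}|\mu_\theta(\varphi)-F_T(\theta)|\le Ce^{-\gamma T}\|\varphi\|_{0,q}
\]
for all $T\in\N^*$ and $\varphi\in\Ocal_{0,q}$.
\end{proposition}
\begin{proof}
In the complex Fourier basis, the diagonal entries of $\pi_N\tilde B(x,\cdot)$ vanish, because $\hat x_0=0$. So $\pi_NB(x,x)$ is divergence free on $H_N$. It is also orthogonal to $x$. As $\chi'\le0$, it follows that
\[
  \Div b(x)=-\chi\Big(\frac{\|x\|}R\Big)\sum_{0<|k|\le N}|k|^2
  -\chi'\Big(\frac{\|x\|}R\Big)\frac{\|x\|_1^2}{R\|x\|}\ge-8N^4 .
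\]
Therefore,
\begin{equation}\label{eq:cost}
  \Gamma_T\le(8N^4+1)T+8N^2\big(\log(2R)+aN\big),
\end{equation}
which is at most $CT^7$.

Let $\|\varphi\|_{0,q}\le1$ and $x\in H_N$ with $\|x\|\le r$. On $\Omega_T$, the solution $u$ of \eqref{eq:Galerkin} stays in the ball of radius $R$ up to time $T$, so it coincides with the solution $u_{\theta,x}$ of \eqref{eq:model}. Thus
\[
  \big|\varphi(w(T))-\psi_T(u_{\theta,x}(T))\big|\le CR^qe^{-T}\quad\text{on }\Omega_T .
\]
We have $\|\psi_T\|_\infty\le CR^{q+1}$ and $\Ex\,\varphi(w(T))^2\le CP^TV(x)\le C$. The complement of $\Omega_T$ therefore contributes at most $C(R^{q+1}e^{-T}+e^{-T/2})$ to the expectation of this difference. Hence
\[
  \big|P^T\varphi(x)-\Ex\,\psi_T(u_{\theta,x}(T))\big|\le Ce^{-T/2}.
\]
It remains to apply Proposition~\ref{prop:mix} and to average over $x$.
\end{proof}

We have now verified all hypotheses of the criterion.

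\begin{theorem}\label{thm:H}
For every $q\ge0$, the mapping $\theta\mapsto\mu_\theta$ is $4$-Gevrey from $\Theta$ to the dual space $\Ocal_{0,q}'$.
\end{theorem}
\begin{proof}
Let $K$ be a compact neighbourhood of a given parameter. The norm $\|\psi_T\|_\infty$ grows at most polynomially in $T$. By Proposition~\ref{prop:approx}, the functions $F(\theta)=\mu_\theta(\varphi)$ with $\|\varphi\|_{0,q}\le1$ thus satisfy Assumption~\ref{ass:approx} with $s=4$ and with common constants. On a smaller neighbourhood, Theorem~\ref{thm:criterion} gives
\[
  \|\D_\theta^n\,\mu_\theta(\varphi)\|\le C^{n+1}(n!)^4\|\varphi\|_{0,q}\quad\text{for all }n\in\N .
\]
These derivatives are linear in $\varphi$, so they define multilinear mappings with values in $\Ocal'_{0,q}$. By Taylor's formula and the bound of order $n+2$, the $n$th of them is differentiable in norm, and its derivative is the next one.
\end{proof}

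\section{Sobolev observables, viscosity and truncated equations}
\label{sec:ext}
Point values of the velocity are not continuous on $H$, so Theorem~\ref{thm:H} does not yet cover structure functions. We first remove this restriction and then restore the viscosity.

\subsection{Observables on Sobolev spaces}

\begin{proposition}\label{prop:sobolev}
For all $\sigma,q\ge0$, the measure $\mu_\theta$ is concentrated on $H^\sigma$, and $\theta\mapsto\mu_\theta$ is $4$-Gevrey from $\Theta$ to $\Ocal'_{\sigma,q}$.
\end{proposition}
\begin{proof}
We abbreviate $\Pi_T=\pi_{N_T}$. For $m\ge1$, the observable $\|(I-\Pi_T)x\|^m$ has norm at most $m$ in $\Ocal_{0,m-1}$ and vanishes on $H_{N_T}$. By Proposition~\ref{prop:approx}, its integral against $\mu_\theta$ is at most $C_me^{-\gamma T}$. Since
\[
  \|(I-\Pi_T)x\|_\sigma\le\sum_{j\ge T}N_{j+1}^\sigma\|(I-\Pi_j)x\|,
\]
Minkowski's inequality gives
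\[
  \Big(\int\|(I-\Pi_T)x\|_\sigma^m\,\dd\mu_\theta\Big)^{1/m}\le C_{m,\sigma}T^{3\sigma/2}e^{-\gamma T/m}.
\]
Together with $\mu_\theta(V)\le2c_V$, this shows that all moments of $\|x\|_\sigma$ are bounded uniformly on $K$.

Let $\|\varphi\|_{\sigma,q}\le1$. By the Cauchy--Schwarz inequality,
\[
  |\mu_\theta(\varphi)-\mu_\theta(\varphi\circ\Pi_T)|\le CT^{3\sigma/2}e^{-\gamma T/2}.
\]
The observables $\varphi$ and $\varphi\circ\Pi_T$ lead to the same model \eqref{eq:NSmodel}, and $\|\varphi\circ\Pi_T\|_{0,q}\le N_T^{\sigma(q+1)}$ grows polynomially in $T$. So Proposition~\ref{prop:approx} shows that Assumption~\ref{ass:approx} holds with $s=4$ and with $\gamma/3$ in place of $\gamma$. We conclude as in Theorem~\ref{thm:H}.
\end{proof}

\subsection{Dependence on the viscosity}
For $\nu>0$, let $\mu_{\nu,f,Q}$ be the invariant measure of \eqref{eq:SNS}, and let $\tilde\mu_{\nu,f,Q}$ be its image under $w\mapsto w/\nu$.

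\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:HM} hold and let $\sigma,q\ge0$. Then the mapping
\[
  (0,\infty)\times\Theta\to\Ocal'_{\sigma,q},\qquad(\nu,f,Q)\mapsto\tilde\mu_{\nu,f,Q},
\]
is $4$-Gevrey. Moreover, let $\varphi$ be a finite sum of positively homogeneous elements of $\Ocal_{\sigma,q}$. Then, on every compact subset of $(0,\infty)\times\Theta$,
\begin{equation}\label{eq:main}
  \big\|\D^n_{(\nu,f,Q)}\,\mu_{\nu,f,Q}(\varphi)\big\|\le C^{n+1}(n!)^4\quad\text{for all }n\in\N .
\end{equation}
\end{theorem}
\begin{proof}
If $w$ solves \eqref{eq:SNS}, then $\nu^{-1}w(t/\nu)$ solves the same equation with the parameters $(1,\nu^{-2}f,\nu^{-3}Q)$ and the Wiener process $\nu^{1/2}W(t/\nu)$. Hence
\[
  \tilde\mu_{\nu,f,Q}=\mu_\theta\quad\text{for}\quad\theta=(\nu^{-2}f,\nu^{-3}Q).
\]
This change of parameters is real analytic. The composition of an $s_1$-Gevrey and an $s_2$-Gevrey mapping between Banach spaces is $\max\{s_1,s_2\}$-Gevrey, see \cite[Section~2]{HSS24}. The first claim thus follows from Proposition~\ref{prop:sobolev}. If $\varphi$ is positively homogeneous of degree $m$, then $\mu_{\nu,f,Q}(\varphi)=\nu^m\tilde\mu_{\nu,f,Q}(\varphi)$, and the Leibniz rule gives \eqref{eq:main}.
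\end{proof}

\begin{example}
The bound \eqref{eq:main} applies to the following observables.
\begin{enumerate}
\item All continuous polynomials on $H^\sigma$. Among them are the energy, the enstrophy, the energy of each mode, the spectral fluxes and all multipoint correlations of the velocity and its derivatives.
\item The structure functions, given by $|\mathbf u(\mathbf x)-\mathbf u(\mathbf y)|^m$ for real $m\ge1$, where $\mathbf u=\nabla^\perp\Delta^{-1}w$ and $\mathbf x,\mathbf y$ are points of the torus. These observables belong to $\Ocal_{1,m-1}$, although they are in general not smooth.
\end{enumerate}
\end{example}

\begin{remark}
By \eqref{eq:main}, the Taylor polynomial of degree $n-1$ predicts the effect of a small change $h$ of the parameters with an error of at most $C(Cn^3|h|)^n$. For $n=\lfloor(eC|h|)^{-1/3}\rfloor$, the response series is therefore accurate up to $O(\exp(-c|h|^{-1/3}))$ for some $c>0$.
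\end{remark}

\subsection{Galerkin truncations}
We now fix $N$ with $E\subset H_N$ and consider \eqref{eq:SNS} on $H_N$, with $\pi_NB$ in place of $B$. The ergodicity of such systems goes back to E and Mattingly \cite{EM01}. We call the truncation \emph{hypoelliptic} if the recursion \eqref{eq:Zn}, restricted to $|j+l|\le N$, produces every $k$ with $0<|k|\le N$.

\begin{theorem}\label{thm:galerkin}
For a hypoelliptic truncation, the invariant measure is unique and both mappings in Theorem~\ref{thm:main} are real analytic.
\end{theorem}
\begin{proof}
The proofs in Sections~\ref{sec:S} and~\ref{sec:mix} apply with $H_N$ and $\pi_NB$ in place of $H$ and $B$. Hypoellipticity is what the last step of Lemma~\ref{lem:dense} requires. Thus the invariant measure is unique, and Proposition~\ref{prop:mix} holds for \eqref{eq:Galerkin}.

We use the models \eqref{eq:NSmodel} with the scales \eqref{eq:scales}, but keep $N$ fixed. The approximation bound of Proposition~\ref{prop:approx} holds with the same proof, in which now $w=u$. By \eqref{eq:cost}, we have $\Gamma_T\le CT$. Assumption~\ref{ass:approx} is therefore satisfied with $s=1$. All Sobolev norms on $H_N$ are equivalent, and the scaling in $\nu$ is unchanged. The proofs of Theorems~\ref{thm:H} and~\ref{thm:main} now give the claim.
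\end{proof}

\section{Conclusion}
\label{sec:concl}
We have shown that the stationary statistics of two-dimensional flow driven by a few Fourier modes obey Gevrey bounds in the viscosity, the mean force and the noise covariance, however large the Reynolds number is. Hypoellipticity is used only to obtain exponential mixing for real parameters. The index is set by the equation itself: accuracy $e^{-T}$ is reached with wave numbers up to $T^{3/2}$, these contract volume at the rate $T^6$, and this leaves room for imaginary parts of size $T^{-3}$.

Two questions remain open. First, we do not know whether the index $4$ is optimal. Every hypoelliptic truncation responds analytically, but the radius of analyticity given by our proof shrinks as $N$ grows, and our argument does not decide whether the full equation does so too. Second, as in \cite{HM08}, the mean force lies in the range of the noise. Lemma~\ref{lem:Lp} uses this to absorb its imaginary part, so factorial bounds for forces outside this range would require a further argument.

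\end{document}
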